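# A short proof of the Manin triple theorem for left-symmetric bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sheng and Bai proved that left-symmetric bialgebroids correspond to pre-symplectic algebroids with two transversal Dirac structures. We give a short proof from the definitions. The adjoint action of $A$ on $A\oplus A^*$ is a triangular matrix, and the bialgebroid condition says exactly that this matrix is a representation. The associator axiom of the double then follows by dualizing the adjoint representation.

## 1. Previous work and what is new

The theorem is due to Liu, Sheng and Bai [7, Theorem 5.3]. It is modelled on the Liu–Weinstein–Xu theorem for Lie bialgebroids [8]. Theirs is the only complete proof I know. It has three stages:

- a differential calculus on left-symmetric algebroids, used to derive an identity between the two anchors [7, §3 and 4.3–4.5];
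- case-by-case expansions of the mixed associators of the double, each with three error terms [7, Lemmas 5.6–5.8];
- for the converse, the fact that a pre-symplectic algebroid has an underlying Lie algebroid [6, Theorem 3.7].

Over a point the result is due to Bai [1]. He passes through matched pairs of Lie algebras and Chu's construction [3] of a left-symmetric product from a symplectic form. Liu, Bai and Guo [5] give a recent generalization, also over a point.

Over a manifold, the literature contains most of the pieces of a second proof along Bai's lines. Pre-symplectic algebroids are equivalent to symplectic Lie algebroids [6, Theorems 3.7 and 3.9]. The harder direction is proved there by expanding triple products against a fourth section. The Jacobi identity on $A\oplus A^*$ can be tested with Mokri's matched pair equations [9], or with the curvature criterion of Benayadi and Boucetta [2, §3]. One must then translate these conditions into those of [7] and identify the product.

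**What is new** is the proof, which invokes none of these theorems. It consists of three short lemmas.

1. The associator axiom follows from the Jacobi identity because the dual of a representation is a representation. This replaces the expansion in [6].
2. The product of the double is a connection plus a symmetric term, formula (7). This gives its commutator and the invariance axiom at once.
3. The bialgebroid defect is the only possibly nonzero block of the Jacobiator, formula (8). There are no anchor error terms, so the anchor identity needs no separate verification. One $2\times2$ matrix commutator replaces both the matched pair or curvature criterion and the translation step.

Several ideas are borrowed. Passing to the commutator follows [1, 6]. Viewing the product as a coadjoint action goes back to [3], and appears in [5, 6]. The connection $\nabla$ below is the one used in [2]. The link between triangular representations and 1-cocycles is classical.

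Section 3 contains the whole proof. Section 4 derives the other two theorems of [7] as a by-product.

## 2. Definitions and statement

All vector bundles have finite rank over a manifold $M$, and all products are $\mathbb R$-bilinear. We write $x,y,z$ for sections of $A$, $\xi,\eta,\zeta$ for sections of $A^*$, $u,v,w$ for sections of $E$, and $f$ for a function. Square brackets denote commutators.

A **left-symmetric algebroid** is a bundle $A$ with a bundle map $a:A\to TM$ and a product on $\Gamma(A)$ such that
$$
(fx)\cdot y=f(x\cdot y),\qquad x\cdot(fy)=f(x\cdot y)+a(x)(f)\,y,
$$
$$
x\cdot(y\cdot z)-y\cdot(x\cdot z)-[x,y]\cdot z=0. \tag{1}
$$

Let $(A,\cdot,a)$ and $(A^*,\cdot,a_*)$ be left-symmetric algebroids. Define $\delta_*x\in\Gamma(A\otimes A)$ and an operator $\mathfrak L_x$ on $\Gamma(A\otimes A)$ by
$$
\delta_*x(\xi,\eta)=a_*(\xi)\langle\eta,x\rangle-\langle\xi\cdot\eta,x\rangle,\qquad
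\mathfrak L_x(y\otimes z)=(x\cdot y)\otimes z+y\otimes[x,z].
$$
Define $\delta\xi$ and $\mathfrak L_\xi$ by exchanging $A$ and $A^*$. The pair is a **left-symmetric bialgebroid** if
$$
\delta_*[x,y]=\mathfrak L_x\delta_*y-\mathfrak L_y\delta_*x,\qquad
\delta[\xi,\eta]=\mathfrak L_\xi\delta\eta-\mathfrak L_\eta\delta\xi. \tag{B}
$$

Now let $E$ be a bundle with a nondegenerate skew form $\omega$, a bundle map $\rho:E\to TM$ and a product $\star$ on $\Gamma(E)$. Define $D$ and $T$ by
$$
\omega(Df,w)=\rho(w)f,\qquad T(u,v,w)=\omega([u,v],w)+\omega(u,v\star w)-\omega(v,u\star w).
$$
Then $E$ is a **pre-symplectic algebroid** if
$$
u\star(v\star w)-v\star(u\star w)-[u,v]\star w=\tfrac16DT(u,v,w), \tag{P1}
$$
$$
\rho(u)\omega(v,w)=\omega\big(u\star v-\tfrac12D\omega(u,v),\,w\big)+\omega(v,[u,w]). \tag{P2}
$$
A **Dirac structure** is a maximal isotropic subbundle whose sections are closed under $\star$. A **Manin triple** $(E;L_1,L_2)$ is a pre-symplectic algebroid with two Dirac structures such that $E=L_1\oplus L_2$.

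The **double** of two left-symmetric algebroids $A$ and $A^*$ is $E=A\oplus A^*$ with the following structure. For $u=x+\xi$ and $v=y+\eta$, put $p=\langle\xi,y\rangle+\langle\eta,x\rangle$ and
$$
\rho(u)=a(x)+a_*(\xi),\qquad \omega(u,v)=\langle\xi,y\rangle-\langle\eta,x\rangle, \tag{2}
$$
$$
u\star v=\big(x\cdot y+\mathcal L_\xi y-R_\eta x-\tfrac12d_*p\big)+\big(\xi\cdot\eta+\mathcal L_x\eta-R_y\xi-\tfrac12dp\big). \tag{3}
$$
Here
$$
\langle\mathcal L_x\eta,z\rangle=a(x)\langle\eta,z\rangle-\langle\eta,[x,z]\rangle,\qquad
\langle R_y\xi,z\rangle=-\langle\xi,z\cdot y\rangle,\qquad
\langle df,z\rangle=a(z)f,
$$
and $\mathcal L_\xi$, $R_\eta$, $d_*$ are defined by exchanging $A$ and $A^*$.

**Theorem** (Liu–Sheng–Bai).

(a) *If $(A,A^*)$ is a left-symmetric bialgebroid, then its double $E$ is a pre-symplectic algebroid, and $(E;A,A^*)$ is a Manin triple inducing the given structures on $A$ and $A^*$.*

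(b) *Let $(E;L_1,L_2)$ be a Manin triple, and identify $L_2$ with $L_1^*$ by $\langle\xi,x\rangle=\omega(\xi,x)$. Then the restrictions of $\star$ and $\rho$ make $(L_1,L_2)$ a left-symmetric bialgebroid whose double is $E$.*

*Thus left-symmetric bialgebroids and Manin triples are in one-to-one correspondence.*

## 3. The proof

We use two elementary facts about a Lie bracket on $\Gamma(E)$ that satisfies the Leibniz rule
$$
[u,fv]=f[u,v]+\rho(u)(f)\,v. \tag{4}
$$

**(F1)** *The anchor preserves brackets* [4]. Expanding the Jacobi identity for $u,v,fw$ by (4) leaves $\big([\rho(u),\rho(v)]-\rho([u,v])\big)(f)\,w=0$.

**(F2)** *The dual of a representation is a representation.* Suppose that operators $P_u$, $Q_u$ on the sections of two nondegenerately paired bundles satisfy
$$
\rho(u)\langle\sigma,\tau\rangle=\langle P_u\sigma,\tau\rangle+\langle\sigma,Q_u\tau\rangle.
$$
Applying this twice and antisymmetrizing gives
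$$
[\rho(u),\rho(v)]\langle\sigma,\tau\rangle=\langle[P_u,P_v]\sigma,\tau\rangle+\langle\sigma,[Q_u,Q_v]\tau\rangle.
$$
So by (F1), $[Q_u,Q_v]=Q_{[u,v]}$ implies $[P_u,P_v]=P_{[u,v]}$.

### The associator axiom

**Lemma 1.** *Suppose $(E,\star,\rho,\omega)$ satisfies (P2). Then the commutator satisfies (4), and (P1) holds if and only if the commutator satisfies the Jacobi identity.*

*Proof.* Replacing $w$ by $fw$ in (P2) gives (4).

For any product, the cyclic sum of the left side of (P1) is $\sum_{\rm cyc}[u,[v,w]]$. The cyclic sum of $T$ is $\sum_{\rm cyc}\big(\omega([v,w],u)+\omega(u,[v,w])\big)=0$. So (P1) implies the Jacobi identity.

Conversely, assume the Jacobi identity, and put $\ell_uv=u\star v-\frac12D\omega(u,v)$. Axiom (P2) says that $\ell$ is dual to the adjoint representation. Hence $[\ell_u,\ell_v]=\ell_{[u,v]}$ by (F2). Also $\ell_uDf=D(\rho(u)f)$, since (P2) and (F1) give
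$$
\omega(\ell_uDf,w)=\rho(u)\rho(w)f-\rho([u,w])f=\rho(w)\rho(u)f.
$$
Therefore
$$
u\star(v\star w)=\ell_u\ell_vw+\tfrac12D\big(\rho(u)\omega(v,w)+\omega(u,v\star w)\big).
$$
Put
$$
b=\omega([u,v],w),\qquad r=\rho(u)\omega(v,w)-\rho(v)\omega(u,w),\qquad s=\omega(u,v\star w)-\omega(v,u\star w).
$$
The $\ell$-terms on the left of (P1) cancel, leaving $\frac12D(r+s-b)$. The right side is $\frac16D(b+s)$. Now (P2) for the triple $(u,w,v)$ reads
$$
-\omega(v,u\star w)=b-\rho(u)\omega(v,w)+\tfrac12\rho(v)\omega(u,w).
$$
Subtracting the same identity with $u$ and $v$ exchanged gives $s=2b-\frac32r$. So both sides of (P1) equal $D(\frac12b-\frac14r)$. ∎

### The double

In the next two lemmas, $A$ and $A^*$ are arbitrary left-symmetric algebroids and $E$ is their double. Put $\nabla_xy=x\cdot y$ and $\nabla_\xi\eta=\xi\cdot\eta$. Define $\nabla_x\eta\in\Gamma(A^*)$ and $\nabla_\xi y\in\Gamma(A)$ as the dual connections, and extend additively. Then each $\nabla_u$ preserves $\Gamma(A)$ and $\Gamma(A^*)$, and
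$$
\rho(u)\langle\eta,y\rangle=\langle\nabla_u\eta,y\rangle+\langle\eta,\nabla_uy\rangle. \tag{5}
$$
Consequently
$$
\rho(u)\omega(v,w)=\omega(\nabla_uv,w)+\omega(v,\nabla_uw). \tag{6}
$$

**Lemma 2.** *With $\rho$ and $\omega$ as in (2), the product (3) is the unique product that extends those of $A$ and $A^*$ and satisfies (P2). Its commutator is $[u,v]=\nabla_uv-\nabla_vu$.*

*Proof.* Clearly (3) extends the two products. We claim that it can be written as
$$
\omega(u\star v,w)=\omega(\nabla_uv,w)+\tfrac12\omega(u,\nabla_wv)+\tfrac12\omega(v,\nabla_wu). \tag{7}
$$
Exchanging $A$ and $A^*$ preserves $\star$ and $\nabla$ and changes the sign of $\omega$, so it suffices to take $w=z\in\Gamma(A)$. By (3), and then (5) applied to $\rho(z)p$,
$$
\begin{aligned}
\omega(u\star v,z)&=\langle\nabla_u\eta,z\rangle+\langle\eta,\nabla_zx\rangle+\langle\xi,\nabla_zy\rangle-\tfrac12\rho(z)p\\
&=\langle\nabla_u\eta,z\rangle+\tfrac12\big(\langle\xi,\nabla_zy\rangle-\langle\nabla_z\eta,x\rangle\big)+\tfrac12\big(\langle\eta,\nabla_zx\rangle-\langle\nabla_z\xi,y\rangle\big).
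\end{aligned}
$$
This is (7).

By (7), $u\star v-\nabla_uv$ is symmetric in $u$ and $v$, which gives the commutator. By (7) and (6),
$$
\omega(u\star v,w)-\tfrac12\rho(w)\omega(u,v)=\omega(\nabla_uv,w)+\omega(v,\nabla_wu)=\rho(u)\omega(v,w)-\omega(v,[u,w]).
$$
This is (P2).

For uniqueness, take any extension satisfying (P2). That axiom for the triples $(x,y,\xi)$ and $(\xi,\eta,x)$ expresses $\omega(y,[x,\xi])$ and $\omega(\eta,[x,\xi])$ in terms of the given data. So the commutator is determined, and (P2) determines the product from its commutator. ∎

### The Jacobi identity

**Lemma 3.** *The commutator of the double satisfies the Jacobi identity if and only if (B) holds.*

*Proof.* Let $\alpha_x=[x,\cdot\,]$ on $\Gamma(A)$ and $\beta_x=\nabla_x$ on $\Gamma(A^*)$. The cyclic sum of (1) is the Jacobi identity in $\Gamma(A)$, so $\alpha$ is a representation. Left multiplication is a representation by (1), so its dual $\beta$ is one by (F2).

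Regard $y\otimes z$ as the map $A^*\to A$ given by $\eta\mapsto\langle\eta,y\rangle z$. Then
$$
(\delta_*x)(\eta)=\nabla_\eta x,\qquad \mathfrak L_xS=\alpha_xS-S\beta_x\quad\text{for }S\in\Gamma(A\otimes A).
$$
The first formula is (5). For the second, take $S=y\otimes z$. By (5),
$$
[x,\langle\eta,y\rangle z]-\langle\nabla_x\eta,y\rangle z=\langle\eta,x\cdot y\rangle z+\langle\eta,y\rangle[x,z],
$$
as required.

By Lemma 2, $[x,\eta]=\nabla_x\eta-\nabla_\eta x$. So on $\Gamma(A)\oplus\Gamma(A^*)$ we have
$$
\operatorname{ad}_x=\begin{pmatrix}\alpha_x&-\delta_*x\\0&\beta_x\end{pmatrix}.
$$
Multiplying matrices gives
$$
[\operatorname{ad}_x,\operatorname{ad}_y]-\operatorname{ad}_{[x,y]}
=\begin{pmatrix}0&\ \delta_*[x,y]-\mathfrak L_x\delta_*y+\mathfrak L_y\delta_*x\\0&0\end{pmatrix}. \tag{8}
$$
Thus the first equation of (B) is equivalent to the Jacobi identity for triples with at least two entries in $A$. By symmetry, the second is equivalent to it for triples with at least two entries in $A^*$. The Jacobiator is alternating and $\mathbb R$-trilinear, so these cases suffice. ∎

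### Proof of the theorem

(a) By Lemma 2, the double satisfies (P2). By Lemmas 3 and 1, it satisfies (P1). The subbundles $A$ and $A^*$ are maximal isotropic, and $\star$ and $\rho$ restrict to their given structures.

(b) Let $L$ be a Dirac structure. Since $T$ vanishes on $\Gamma(L)$, axiom (P1) restricts to (1). For $u,v\in\Gamma(L)$ and $w\in\Gamma(E)$, axiom (P2) reads
$$
\omega(u\star v,w)=\rho(u)\omega(v,w)-\omega(v,[u,w]).
$$
Replacing $v$ by $fv$ gives $u\star(fv)=f(u\star v)+\rho(u)(f)v$. Replacing $u$ by $fu$ gives $(fu)\star v=f(u\star v)$, by (4) and $\omega(v,u)=0$. So $L_1$ and $L_2$ are left-symmetric algebroids.

Under the identification $L_2=L_1^*$, the anchor and form of $E$ are those of (2). By the uniqueness in Lemma 2, $E$ is the double of $(L_1,L_2)$. Its commutator satisfies the Jacobi identity by Lemma 1, so (B) holds by Lemma 3. ∎

## 4. By-product: the Maurer–Cartan equation

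Regard $H\in\Gamma(A\otimes A)$ as a map $A^*\to A$ as above. Following [7], put
$$
\begin{aligned}
\delta_*H(\xi,\eta,\zeta)={}&a_*(\xi)H(\eta,\zeta)-a_*(\eta)H(\xi,\zeta)\\
&-H(\eta,\xi\cdot\zeta)+H(\xi,\eta\cdot\zeta)-H([\xi,\eta],\zeta),\\
[\![H,H]\!](\xi,\eta,\zeta)={}&a(H\xi)H(\eta,\zeta)-a(H\eta)H(\xi,\zeta)\\
&+\langle\xi,H\eta\cdot H\zeta\rangle-\langle\eta,H\xi\cdot H\zeta\rangle-\langle\zeta,[H\xi,H\eta]\rangle.
\end{aligned}
$$

**Corollary 4** ([7, Theorem 5.11]). *Let $(A,A^*)$ be a left-symmetric bialgebroid. The graph of $H$ is a Dirac structure in the double if and only if $H$ is symmetric and $\delta_*H-[\![H,H]\!]=0$.*

*Proof.* Write $\hat\xi=H\xi+\xi$. By (2), the graph is isotropic exactly when $H$ is symmetric, and it then equals its own $\omega$-orthogonal. Assume this, and put $C_u(\eta,\zeta)=\omega(\hat\zeta,\nabla_u\hat\eta)$. By (5), this has the two expressions
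$$
\begin{aligned}
C_u(\eta,\zeta)&=\rho(u)H(\eta,\zeta)-H(\nabla_u\eta,\zeta)-H(\eta,\nabla_u\zeta)\\
&=-\rho(u)H(\eta,\zeta)+\langle\eta,\nabla_u(H\zeta)\rangle+\langle\zeta,\nabla_u(H\eta)\rangle.
\end{aligned}
$$
Using the first for $u\in\Gamma(A^*)$ and the second for $u\in\Gamma(A)$, we get
$$
\omega(\hat\zeta,[\hat\xi,\hat\eta])=C_{\hat\xi}(\eta,\zeta)-C_{\hat\eta}(\xi,\zeta)=\big(\delta_*H-[\![H,H]\!]\big)(\xi,\eta,\zeta).
$$
By (P2), the left side is $-\omega(\hat\xi\star\hat\zeta,\hat\eta)$. This vanishes identically exactly when the graph is closed under $\star$. ∎

**Corollary 5** ([7, Theorem 4.9]). *Let $A$ be a left-symmetric algebroid, and let $H$ be symmetric with $[\![H,H]\!]=0$. Give $A^*$ the anchor $a\circ H$ and the product*
$$
\xi\cdot_H\eta=\mathcal L_{H\xi}\eta-R_{H\eta}\xi-d\big(H(\xi,\eta)\big).
$$
*Then $(A,A^*)$ is a left-symmetric bialgebroid, and $H:A^*\to A$ is a homomorphism.*

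*Proof.* First give $A^*$ the zero product and anchor. Every term of (B) vanishes, and $\delta_*H=0$. By Corollary 4, the graph of $H$ is a Dirac structure in this double. It is complementary to $A$, so by part (b) of the theorem it forms a bialgebroid with $A$. Its identification with $A^*$ is $\hat\xi\mapsto\xi$. By (2) and (3),
$$
\rho(\hat\xi)=a(H\xi),\qquad \hat\xi\star\hat\eta=H\xi\cdot H\eta+\xi\cdot_H\eta.
$$
So the induced anchor and product are as stated. Since $\hat\xi\star\hat\eta$ lies in the graph, $H(\xi\cdot_H\eta)=H\xi\cdot H\eta$. ∎
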